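# Counting Darmon points on vector group compactifications, one character at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ito's asymptotic formula for Darmon points of bounded height on equivariant compactifications of vector groups. Weyl's criterion replaces Poisson summation, so no estimate needs to be uniform in the character, and at the archimedean and bad places only absolute convergence is used. The proof works for continuous metrics and also gives an asymptotic formula without the rigidity hypothesis. The leading constant is positive exactly when Darmon points exist everywhere locally. An example shows that this condition, taken for granted in the original proof, can fail.

## 1. The theorem

Let $F$ be a number field with adele ring $\mathbb A$, and let $X$ be a smooth projective equivariant compactification of $G=\mathbb G_a^n$ over $F$. As in [Ito, §§3.2, 4], the boundary $\sum_{\alpha\in\mathcal A}D_\alpha$ has strict normal crossings. Its irreducible components $D_\alpha$ are smooth, but need not be geometrically irreducible.

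The $D_\alpha$ form a basis of $\operatorname{Pic}X$ and generate the effective cone, and
$$\operatorname{div}(dx_1\wedge\dots\wedge dx_n)=-\sum\rho_\alpha D_\alpha,\qquad \rho_\alpha\ge2;$$
see [HT, CT02]. Let $L=\sum\lambda_\alpha D_\alpha$ be big, so that all $\lambda_\alpha>0$. Give $L$ an adelic metric, continuous at every place and induced by one integral model at almost all places. If $1_L$ is the canonical section, put
$$H_v(x)=\|1_L(x)\|_v^{-1},\qquad H=\prod_vH_v\colon\mathbb A^n\to\mathbb R_{>0}.$$

Let $S$ be a finite set of places containing the infinite ones, and let $\mathcal X$ be a regular proper flat model of $X$ over $\mathcal O_{F,S}$. Write $\mathcal D_\alpha$ for the closure of $D_\alpha$. For $v\notin S$ and $x\in X(F_v)=\mathcal X(\mathcal O_v)$, let $n_v(\mathcal D_\alpha,x)$ be the valuation at $x$ of a local equation of $\mathcal D_\alpha$.

Fix integers $m_\alpha\ge1$ and put $D_{\mathbf m}=\sum(1-1/m_\alpha)D_\alpha$. For $v\notin S$, let $\delta_v$ be the indicator function of
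$$\{x\in F_v^n: m_\alpha\mid n_v(\mathcal D_\alpha,x)\text{ for all }\alpha\}.$$
Put $\delta_v=1$ for $v\in S$, and $\delta=\prod_v\delta_v$. The *Darmon points* are the $x\in F^n$ with $\delta(x)=1$. Define
$$\mathcal B(B)=\{x\in\mathbb A^n:\delta(x)=1,\ H(x)\le B\},\qquad N(B)=\#\bigl(F^n\cap\mathcal B(B)\bigr).$$

Let
$$a=\max_\alpha\frac{\rho_\alpha-1+1/m_\alpha}{\lambda_\alpha}.$$
Call $\alpha$ *critical* if it attains the maximum, let $b$ be the number of critical indices, and put
$$M(B)=\frac{B^a(\log B)^{b-1}}{a\,(b-1)!}.$$
We use Tate's Haar measures [Ta], for which the compact group $T=\mathbb A^n/F^n$ has volume $1$.

**Theorem 1.** *Suppose that $aL+K_X+D_{\mathbf m}$ is rigid, that is, of Iitaka dimension zero. Then*
$$c=\lim_{s\to a^+}(s-a)^b\int_{\mathbb A^n}\delta(x)H(x)^{-s}\,dx$$
*exists, and*
$$N(B)=(c+o(1))\,M(B)\qquad(B\to\infty).$$
*Moreover, $c>0$ if and only if*
$$\text{no }\delta_v\text{ is identically zero.}\tag{$*$}$$

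This is [Ito, Theorem 1.1], with the same constant and one necessary correction. Ito states that $c$ is always positive, and his proof (§4.3) asserts $(*)$ without argument. Condition $(*)$ holds as soon as there is a single Darmon point. In particular, it holds whenever $G\subset X$ extends to an open immersion $\mathbb G^n_{a,\mathcal O_{F,S}}\subset\mathcal X$. For an arbitrary regular model it can fail (§6), and then $N(B)=0$ for all $B$. Thus Theorem 1 gives Ito's statement in every case in which that statement is true.

**Theorem 2.** *Assume $(*)$, but not rigidity. Then $N(B)\sim c'M(B)$ for some $c'>0$.*

### Previous work and what is new

Chambert-Loir and Tschinkel counted rational points [CT02] and integral points [CT12] on these varieties. Pieropan, Smeets, Tanimoto and Várilly-Alvarado [PSTV] treated Campana points in the rigid case, and in the non-rigid case under further assumptions. Ito adapted their method to Darmon points and checked that the result agrees with Moerman's conjecture [Mo]. His is the only earlier proof of the Darmon case that I know.

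All these proofs apply Poisson summation to the height zeta function and then sum the Fourier transforms over all characters. This requires:

1. estimates at the good places that are uniform in the character;
2. separate estimates at the places dividing the character, and a bound for their number;
3. bounds at the bad places that are polynomial in the character;
4. rapid decay at the archimedean places, by integration by parts against a smooth metric;
5. verification of the hypotheses of Poisson summation, and continuation of the resulting series.

**The proof below needs none of these.** We show that $\mathcal B(B)$ barely changes under small translations (§2) and becomes equidistributed in $T$ (§§3–4). These two facts give $N(B)\sim\operatorname{vol}\mathcal B(B)$. Equidistribution is tested on one fixed character at a time, so every place that is inconvenient for that character can be treated trivially. In exchange, we obtain no meromorphic continuation of the height zeta function, which the theorem does not require.

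The passage from equidistribution to counting is the method of Duke–Rudnick–Sarnak [DRS] and Eskin–McMullen [EM], used adelically for semisimple groups in [GMO, GO]. The computation in §3 is a first-order version of the residue disc computations of [Den, CT02, PSTV, Ito], and rigidity is used as in [PSTV, §9.1]. All these steps are proved here. The new contributions are the simplified proof, Theorem 2, and the example of §6.

### Quoted results

Besides basic facts on adeles and Dedekind zeta functions, we use two classical theorems.

**Lang–Weil** [LW]. Fix a variety of dimension $d$ over a number field, and a model of it. At almost all places the reduction has $O(q^d)$ points, where $q$ is the size of the residue field. If the variety is geometrically integral, the number is $q^d+O(q^{d-1/2})$.

**Delange** [Del]; see also [CT10, Appendix A]. Let $\nu$ be a positive measure, and let $H$ be a measurable function bounded below by a positive constant. Let $a>0$, and let $b\ge1$ be an integer. Suppose that $Z(s)=\int H^{-s}d\nu$ converges for $\Re s>a$, and that $(s-a)^bZ(s)$ extends holomorphically to a neighbourhood of $\Re s\ge a$, with value $C>0$ at $a$. Then $\nu\{H\le B\}\sim C\,M(B)$.

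Our height is bounded below as required, because each $X(F_v)$ is compact and $H_v\ge1$ for almost all $v$.

If $(*)$ fails, then $\delta=0$, so $N(B)=c=0$ and Theorem 1 is trivial. **We assume $(*)$ in §§2–5.**

## 2. Small translations

**Lemma 3.** *For every $\theta>1$ there is a compact symmetric neighbourhood $U$ of $0$ in $\mathbb A^n$ such that*
$$\mathcal B(B)+U\subset\mathcal B(\theta B)\quad\text{for all }B.$$
*Moreover, each $\delta_v$ is locally constant.*

*Proof.* Let $E$ be a divisor supported on the boundary, with an adelic metric on $\mathcal O(E)$. The connected group $G$ preserves each $D_\alpha$, so the action and the projection $G\times X\to X$ pull $E$ back to the same divisor. Hence
$$R_v(u,x)=\frac{\|1_E(x+u)\|_v}{\|1_E(x)\|_v}$$
is the quotient of two continuous metrics on one line bundle over $G\times X$. It therefore extends to a positive continuous function on $F_v^n\times X(F_v)$, equal to $1$ at $u=0$. Since $X(F_v)$ is compact, $R_v(u,x)\to1$ as $u\to0$, uniformly in $x$.

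For almost all $v$, the action and the equality of divisors extend over $\mathcal O_v$, and the metric comes from the model. Then $R_v(u,x)=1$ for all $u\in\mathcal O_v^n$.

Apply this to $E=L$, and to $E=D_\alpha$ with the metrics given by $\mathcal X$ outside $S$. In the second case $R_v$ is discretely valued for $v\notin S$, so it equals $1$ for small $u$. Thus small translations preserve each $n_v(\mathcal D_\alpha,\cdot)$, and hence $\delta_v$. Take $U=\prod U_v$, with $U_v=\mathcal O_v^n$ at almost all places and $U_v$ a small closed ball at the others. ∎

## 3. One character

Let $\psi=\prod\psi_v$ be the standard character of $\mathbb A/F$. The characters of $T$ are the functions $\chi_f=\psi\circ f$, where $f$ is a linear form over $F$.

**Fix $f$, possibly zero.** Implied constants and finite exceptional sets of places may depend on $f$. Put
$$I(f,s)=\int_{\mathbb A^n}\delta\,H^{-s}\chi_f\,dx,\qquad I_v(f,s)=\int_{F_v^n}\delta_v\,H_v^{-s}\,\psi_v(f(x))\,dx,$$
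and
$$w_\alpha=w_\alpha(s)=m_\alpha(\lambda_\alpha s-\rho_\alpha+1).$$
Then $w_\alpha(a)\ge1$, with equality exactly for critical $\alpha$. So the open half-plane
$$\Pi=\{s:\Re w_\alpha>3/4\text{ for all }\alpha\}$$
contains $\Re s\ge a$.

Let $\mathcal A_f$ be the set of $\alpha$ such that the rational function $f$ has no pole along $D_\alpha$. In particular, $\mathcal A_0=\mathcal A$. Let $F_\alpha$ be the field of constants of $D_\alpha$. For finite $v$, with residue field $k$ of size $q$ and uniformizer $\pi$, let $r_\alpha(v)$ be the number of places of $F_\alpha$ above $v$ with residue field $k$.

**Lemma 4.** *Every $I_v(f,s)$ converges absolutely and is holomorphic on $\Pi$. For almost all $v$, uniformly on $\Pi$,*
$$I_v(f,s)=1+\sum_{\alpha\in\mathcal A_f}r_\alpha(v)\,q^{-w_\alpha}+O(q^{-5/4}).\tag{1}$$

*Proof.* Near any point of the compact space $X(F_v)$, choose coordinates $z$ that include equations $z_\alpha$ of the components through that point. Then
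$$|H_v^{-s}|\,dx\ll\prod_\alpha|z_\alpha|_v^{\lambda_\alpha\Re s-\rho_\alpha}\,dz,$$
locally uniformly in $s$. On $\Pi$ the exponents exceed $-1$. This proves the first assertion.

For (1), discard finitely many places so that the following hold.

- We have $v\notin S$ and $\operatorname{vol}\mathcal O_v=1$, and $\psi_v$ is trivial on $\mathcal O_v$ but not on $\pi^{-1}\mathcal O_v$.
- Over $\mathcal O_v$, the model $\mathcal X$ is smooth, and $\sum\mathcal D_\alpha$ has relative strict normal crossings and complement $\mathbb G_a^n$. The metric on $L$ is induced by $\sum\lambda_\alpha\mathcal D_\alpha$.
- The divisors of $dx_1\wedge\dots\wedge dx_n$ and of $f$ (if $f\ne0$) have no vertical components, and the orders of the poles of $f$ are prime to $q$.

*Decomposition into shells.* The set $\mathcal O_v^n$ contributes $1$ to $I_v$. Every other point reduces to some $y\in\mathcal X(k)$ for which $J=\{\alpha:y\in\mathcal D_\alpha\}$ is nonempty. By Hensel's lemma, étale coordinates at $y$ that include equations $z_\alpha$ ($\alpha\in J$) identify the residue disc of $y$ with $(\pi\mathcal O_v)^n$. On this disc,
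$$H_v^{-s}\,dx=\prod_{\alpha\in J}|z_\alpha|_v^{\lambda_\alpha s-\rho_\alpha}\,dz.$$
The support of $\delta_v$ in the disc is the disjoint union of the *shells*
$$\{v(z_\alpha)=j_\alpha m_\alpha\text{ for all }\alpha\in J\},\qquad j_\alpha\in\mathbb Z_{\ge1}.$$
The contribution of a shell to $I_v$ is
$$q^{|J|-n}\prod_{\alpha\in J}\bigl((1-q^{-1})\,q^{-j_\alpha w_\alpha}\bigr)\ \times\ \bigl(\text{mean of }\psi_v(f)\text{ on the shell}\bigr).\tag{2}$$

Each $J$ occurs for $O(q^{n-|J|})$ points $y$. So the shells with $\sum j_\alpha\ge2$ contribute $O(q^{-3/2})$ in total. It remains to treat, for each $\alpha$, the shells $v(z_\alpha)=m_\alpha$ above the points with $J=\{\alpha\}$. Since $D_\alpha$ is geometrically integral over $F_\alpha$, Lang–Weil shows that the number of these points is
$$r_\alpha(v)\,q^{n-1}+O(q^{n-3/2}).$$

*Suppose that $f$ has no pole along $D_\alpha$.* Then $f$ is integral on these shells, and the mean in (2) is $1$. Together they contribute $r_\alpha(v)q^{-w_\alpha}+O(q^{-5/4})$.

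*Suppose that $f$ has a pole of order $d$ along $D_\alpha$.* Only $O(q^{n-2})$ of the points $y$ lie on the divisor of zeros of $f$, and they contribute $O(q^{-7/4})$. At every other $y$ we have $f=u\,z_\alpha^{-d}$, where $u$ is a unit of $\mathcal O_v[[z_1,\dots,z_n]]$. On the shell, $v(f)=-e$ with $e=m_\alpha d$.

- If $e=1$, then $\pi f\bmod\pi$ is uniformly distributed on $k^\times$, because $u$ is constant modulo $\pi$. The mean is $-1/(q-1)$.
- If $e\ge2$, substitute $z_\alpha\mapsto z_\alpha(1+\pi^{e-1}t)$ with $t\in\mathcal O_v$. This preserves the shell and its measure, and changes $u$ by a multiple of $\pi^e$. So it multiplies $\psi_v(f)$ by $\psi_v(-d\pi^{e-1}ft)$. Since $v(d\pi^{e-1}f)=-1$, averaging over $t$ shows that the mean is $0$.

Thus these points also contribute $O(q^{-7/4})$, and (1) follows. ∎

**Proposition 5.** *The integral $I(f,s)$ converges absolutely for $\Re s>a$, and $(s-a)^bI(f,s)$ extends holomorphically to a neighbourhood of $\Re s\ge a$. Let $c_f$ be its value at $a$. Then $c=c_0>0$, and $c_f=0$ if $f$ has a pole along a critical component.*

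*Proof.* On $\Pi$, the Euler factors of $\zeta_{F_\alpha}(w_\alpha)^{-1}$ above $v$ have product $1-r_\alpha(v)q^{-w_\alpha}+O(q^{-3/2})$. By (1), multiplying $I_v(f,s)$ by these factors for all $\alpha\in\mathcal A_f$ gives $1+O(q^{-5/4})$. Hence, for $\Re s>a$,
$$\prod_vI_v(f,s)=g_f(s)\prod_{\alpha\in\mathcal A_f}\zeta_{F_\alpha}(w_\alpha(s)),\tag{3}$$
where $g_f$ is an Euler product converging absolutely and locally uniformly on $\Pi$. In particular, $g_f$ is holomorphic there.

The left side of (3) equals $I(f,s)$. This follows by monotone convergence when $f=0$ and $s$ is real, and then by dominated convergence in general.

In $\Re s\ge a$, the factor $\zeta_{F_\alpha}(w_\alpha(s))$ is holomorphic and positive at $a$ if $\alpha$ is not critical. If $\alpha$ is critical, its only singularity is a simple pole at $a$, with positive residue. This gives the continuation and the vanishing statement.

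Finally, $\{\delta_v=1\}$ is open by Lemma 3 and nonempty by $(*)$, so every $I_v(0,a)$ is positive. Therefore $g_0(a)$, an absolutely convergent product of positive numbers, is positive. ∎

## 4. Proof of Theorem 1

For a continuous function $\Phi$ on $T$, put
$$\mu_B(\Phi)=\frac1{M(B)}\int_{\mathcal B(B)}\Phi(x)\,dx.$$

**Step 1: Fourier coefficients.** Apply Delange's theorem to the three positive measures
$$\delta\,dx,\qquad(2+\Re\chi_f)\,\delta\,dx,\qquad(2+\Im\chi_f)\,\delta\,dx.$$
Their transforms are linear combinations of $I(0,s)$ and $I(\pm f,s)$, so Proposition 5 gives the required continuation. The leading coefficients are $c$, $2c+\Re c_f$ and $2c+\Im c_f$, which are positive because $|c_f|\le c$. Subtracting the resulting asymptotics gives
$$\mu_B(\chi_f)\longrightarrow c_f\quad\text{for every }f.\tag{4}$$

**Step 2: equidistribution.** The $\mathbb Q$-divisor
$$E=aL+K_X+D_{\mathbf m}=\sum_\alpha\frac{w_\alpha(a)-1}{m_\alpha}\,D_\alpha$$
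is effective, and its support consists exactly of the non-critical components. If some $f\ne0$ had no pole along a critical component, then $1$ and $f$ would be independent sections of a multiple of $E$. This contradicts rigidity. So $c_f=0$ for all $f\ne0$.

The characters span a dense subspace of $C(T)$, and $|\mu_B(\Phi)|\le\mu_B(1)\sup|\Phi|$. Hence (4) gives
$$\mu_B(\Phi)\longrightarrow c\int_T\Phi\quad\text{for every }\Phi\in C(T).\tag{5}$$

**Step 3: counting.** Fix $\theta>1$ and take $U$ from Lemma 3. Choose a continuous $\varphi\ge0$ supported in $U$ with $\int\varphi=1$, and put $\Phi(x)=\sum_{\gamma\in F^n}\varphi(x-\gamma)$. Then $\Phi\in C(T)$, $\int_T\Phi=1$, and
$$\int_{\mathcal B(B)}\Phi\,dx=\sum_{\gamma\in F^n}\int_U\mathbf 1_{\mathcal B(B)}(\gamma+u)\,\varphi(u)\,du.$$
Each summand lies in $[0,1]$. By Lemma 3, it is $1$ if $\gamma\in\mathcal B(B/\theta)$ and $0$ if $\gamma\notin\mathcal B(\theta B)$. Therefore
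$$N(B/\theta)\le M(B)\,\mu_B(\Phi)\le N(\theta B).$$
Write $\ell=\lim_B\mu_B(\Phi)$. Since $M(\theta B)/M(B)\to\theta^a$, we obtain
$$\theta^{-a}\ell\le\liminf_{B\to\infty}\frac{N(B)}{M(B)}\le\limsup_{B\to\infty}\frac{N(B)}{M(B)}\le\theta^a\ell.\tag{6}$$
By (5), $\ell=c$. Letting $\theta\to1$ proves Theorem 1. ∎

The remaining two sections are not used in this proof.

## 5. Dropping rigidity

*Proof of Theorem 2.* Rigidity was used only in Step 2. Without it, (4) and uniform approximation still show that $\mu_B(\Phi)$ has a finite limit for every $\Phi\in C(T)$. So (6) holds, with $\ell$ depending on $\theta$ and $\varphi$. It follows that
$$\limsup N/M\le\theta^{2a}\liminf N/M<\infty$$
for all $\theta>1$. Hence $c'=\lim N(B)/M(B)$ exists.

For positivity, take $U$ from Lemma 3 with $\theta=2$, and let $U^{(j)}$ be the sum of $j$ copies of $U$. The union of the $U^{(j)}$ is an open subgroup containing $(F\otimes\mathbb R)^n$. By strong approximation it surjects onto $T$. By compactness, so does a single $U^{(j)}$.

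Every $x\in\mathcal B(B)$ can thus be written as $\gamma+u$ with $\gamma\in F^n$ and $u\in U^{(j)}$, and then $\gamma\in\mathcal B(2^jB)$. Therefore
$$\operatorname{vol}\mathcal B(B)\le\operatorname{vol}(U^{(j)})\,N(2^jB).$$
The left side is asymptotic to $c\,M(B)$ by (4), so $c'>0$. ∎

**Remark.** Both theorems also hold for Campana points in $G(F)$, where each $n_v(\mathcal D_\alpha,x)$ must be $0$ or at least $m_\alpha$. Only the shells change: in (2), the $j_\alpha\ge1$ now range over $m_\alpha^{-1}\mathbb Z$. With $m=\max m_\alpha$, the discarded shells have $\sum j_\alpha\ge1+1/m$. Replace $3/4$ in the definition of $\Pi$ by a number strictly between $m/(m+1)$ and $1$. Then all error terms in the Euler factors are $O(q^{-1-\varepsilon})$ for some $\varepsilon>0$, and the rest of the proof is unchanged.

## 6. Condition $(*)$ can fail

**Proposition 6.** *There are data $(X,\mathcal X,\mathbf m,L)$ as in §1, with $F=\mathbb Q$, $S=\{\infty\}$ and $aL+K_X+D_{\mathbf m}=0$, for which $\delta_2$ is identically zero.*

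*Proof.* We construct boundary components $D_1,D_2,D_3$ with empty common intersection, such that every $\mathbb Z_2$-point meets all three closures.

*The model.* On $\mathbb P^1_{\mathbb Z}$ consider the cubic forms
$$\xi=t_0^3-t_0t_1^2+t_1^3,\qquad g=2\xi,\qquad h=t_0t_1(t_0-t_1).$$
The forms $\xi$ and $h$ have no common zero. So $g=h=0$ is the reduced scheme $\Gamma$ consisting of the three $\mathbb F_2$-points. Put
$$(P_1,Q_1)=(g^2,h^2),\quad(P_2,Q_2)=(g^2,h^2+gh),\quad(P_3,Q_3)=(g^2+gh,h^2).$$
Since $Q_i$ and $\xi$ have no common zero,
$$\mathcal E_i=\{(x_i,y_i,z_i)\in\mathcal O(6)\oplus\mathcal O(6)\oplus\mathcal O:\ \xi^4z_i=P_iy_i-Q_ix_i\}$$
is a vector bundle of rank two. Over $\mathbb Q$, the section $(P_i,Q_i,0)$ and the projection $z_i$ make it an extension of $\mathcal O$ by $\mathcal O$, which splits.

Let $\mathcal Y$ be the fibre product of the three bundles of lines $\mathbb P(\mathcal E_i)$ over $\mathbb P^1_{\mathbb Z}$. It is smooth and projective over $\mathbb Z$. Its generic fibre is $\mathbb P^1\times(\mathbb P^1)^3$, where we identify $z_i=0$ with infinity in the $i$-th fibre coordinate.

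Let $\mathcal Z$ be the blow-up of $\mathbb P^1_{\mathbb Z}$ along $\Gamma$, a regular scheme. The formulas $(x_i:y_i:z_i)=(P_i:Q_i:0)$ define a closed immersion $\mathcal Z\to\mathcal Y$. Indeed, away from $\Gamma$ this map is a section. Near $\Gamma$ the coordinates $(x_i:y_i)$ trivialize the bundles, and $(g:h)\mapsto((P_i:Q_i))_i$ is a closed immersion $\mathbb P^1\to(\mathbb P^1)^3$, because
$$h/g=Q_2/P_2-Q_1/P_1,\qquad g/h=P_3/Q_3-P_1/Q_1.$$

Hence $\mathcal X=\operatorname{Bl}_{\mathcal Z}\mathcal Y$ is regular, projective and flat over $\mathbb Z$. Its generic fibre
$$X=\mathbb P^1\times\operatorname{Bl}_{(\infty,\infty,\infty)}(\mathbb P^1)^3$$
is an equivariant compactification of $\mathbb G_a^4$ with strict normal crossings boundary. The strict transforms $D_i$ of the divisors $z_i=0$ satisfy $D_1\cap D_2\cap D_3=\varnothing$.

*The multiplicities.* The divisor $z_i=0$ on $\mathcal Y$ has no vertical component, and the exceptional divisor of $\mathcal X$ is irreducible and horizontal. So $z_i=0$ pulls back to the sum of $\mathcal D_i$ and the exceptional divisor.

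Let $x\in\mathbb Q_2^4$. Consider the local ring of $\mathcal Y$ at the reduction of $x$, with maximal ideal $\mathfrak m$, and let $\mathcal I$ be the ideal of $\mathcal Z$ in it. Then
$$n_2(\mathcal D_i,x)=v_2(z_i(x))-v_2(\mathcal I(x)).$$
The reduction lies above $\Gamma$, so $g,h\in\mathfrak m$ and $z_i\in\mathcal I\cap\mathfrak m^2$. The ideal $\mathcal I$ is either the unit ideal or generated by part of a regular system of parameters. In both cases $\mathcal I\cap\mathfrak m^2\subset\mathfrak m\mathcal I$. Hence $n_2(\mathcal D_i,x)\ge1$ for $i=1,2,3$.

On the other hand, since $D_1\cap D_2\cap D_3=\varnothing$, the function $\min_i n_2(\mathcal D_i,\cdot)$ is finite and locally constant on the compact space $X(\mathbb Q_2)$. It is therefore less than some integer $m$ everywhere. Taking all $m_\alpha=m$ gives $\delta_2=0$.

Finally, $L=-m(K_X+D_{\mathbf m})$ is a big integral divisor, with $a=1/m$ and $aL+K_X+D_{\mathbf m}=0$. ∎
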